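\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\IHOL}{\mathrm{IHOL}}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coverto}{\twoheadrightarrow}
\newcommand{\dfd}{\mathord{\downarrow}}
\newcommand{\val}[1]{[\![#1]\!]}
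\newcommand{\pair}[1]{\langle #1\rangle}

\title[Projectivity of $N$ in the free topos]{A short proof of projectivity of $N$\\ in the free topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the natural numbers object of the free topos is projective, so that intuitionistic higher-order logic admits the rule of countable choice. The proof applies ordinary Artin gluing once, along a finite-limit-preserving functor from the free topos to its own reduced power.

No fragment of higher-order logic is internalised, and only textbook topos theory is assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In 1986, Lambek and Scott \cite[Historical comments on \S II.20]{LS86} reported that the following statement had been proved, and that Makkai had a categorical argument for it:
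\begin{quote}
\emph{The natural numbers object of the free topos is projective.}
\end{quote}
Forty years passed before an account appeared, when Forssell, Lumsdaine and Swan \cite{FLS26} gave a proof based on Makkai's notes. Their argument is by reflection. Higher-order logic is cut into fragments of bounded rank, each fragment is rebuilt and interpreted inside the free topos, and Freyd's gluing argument is then carried out internally.

The purpose of this note is to show that the gluing can stay outside. All that has to be built inside the free topos is the term model of a finite list of equations and pullback squares, and this takes about a page.

\subsection*{Proof sketch}

Write $\cF$ for the free topos. We must split a given cover $e : A \coverto N$ in $\cF$. In terms of intuitionistic higher-order logic ($\IHOL$), we must turn a proof of $\forall n\,\exists x\,\varphi(n,x)$ into a definable choice function.

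This is easy if $A$ is \emph{enumerable}: given $n$, run through $A$ until an element over $n$ turns up. So it is enough to find an enumerable object $M$, and a map $M \to A$ whose composite with $e$ is still a cover.

There are natural candidates. Pick finitely many maps of $\cF$. Let $M$ consist of the formal expressions for elements of $A$ that can be built by applying these maps and by pairing into pullbacks. Expressions can be enumerated, and since only finitely many objects are involved, they can also be evaluated inside $\cF$. The question is why some finite choice should give enough expressions to reach every fibre of $e$.

Gluing answers questions of just this kind. It shows that \emph{every} finite-limit-preserving functor $J$ from $\cF$ to a topos receives a natural transformation from a functor that preserves covers and $N$. Nothing is required of $J$ concerning power-objects. A single finite choice of maps only approximates such a functor. But a sequence of choices exhausting $\cF$ gives an actual one, with values in the topos $\cF^*$ of sequences of objects of $\cF$, where finitely many indices may always be ignored. Gluing along it shows that all sufficiently late members of the sequence have enough expressions.

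\subsection*{Outline}

Section~\ref{sec:prelims} recalls gluing and reduced powers. Section~\ref{sec:enumerable} constructs the term models and assembles them into a functor. Section~\ref{sec:results} deduces projectivity of $N$ (Theorem~\ref{thm:main}) and the rule of countable choice (Corollary~\ref{cor:rcc}). As a supplement, it also obtains the rule of \emph{dependent} choice (Theorem~\ref{thm:dc}), using one further standard construction. We end with a comparison with earlier work.

\section{Preliminaries}\label{sec:prelims}

By a \emph{topos} we mean an elementary topos with a natural numbers object (NNO) $(N,0,S)$, and logical functors are required to preserve the NNO. A \emph{cover} is an epimorphism. A functor is \emph{cartesian} if it preserves finite limits, and \emph{regular} if it also preserves covers; logical functors are regular. Covers in a topos are stable under pullback, so an object is projective as soon as all covers of it split.

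Our metatheory is ordinary classical mathematics, and $\N$ denotes its natural numbers.

\subsection{The free topos and gluing}

We use two standard facts. The first is all we need to know about $\cF$; countability is clear from its syntactic construction.

\begin{fact}[{\cite[Part~II]{LS86}, \cite[D4.3.14]{Joh02}}]\label{fact:free}
The free topos $\cF$ has countably many objects and maps. For each topos $\cE$ there is a logical functor $\cF \to \cE$, unique up to natural isomorphism.
\end{fact}

\begin{fact}[{Artin gluing, \cite{Wra74}, \cite[A2.1.12]{Joh02}}]\label{fact:artin}
Let $J : \cE \to \cS$ be a cartesian functor between toposes. Then the comma category $(\cS \downarrow J)$, whose objects are triples $(X \in \cS,\ A \in \cE,\ X \to JA)$, is a topos. Its projection $P_0$ to $\cE$ is logical. Its projection $P_1$ to $\cS$ is regular and preserves the NNO.
\end{fact}

Indeed, finite limits and colimits in $(\cS \downarrow J)$ are componentwise, and so is the NNO, whose structure map $N_\cS \to JN_\cE$ is defined by recursion from $J0$ and $JS$.

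The next proposition is Freyd's argument for projectivity of $1$ (see \cite[\S 6]{LS80}), with an arbitrary cartesian functor in place of global sections.

\begin{proposition}[Freyd gluing]\label{prop:freyd}
Let $J : \cF \to \cS$ be a cartesian functor to a topos. Then there are a regular, NNO-preserving functor $R : \cF \to \cS$ and a natural transformation $\rho : R \to J$.
\end{proposition}

\begin{proof}
Take a logical functor $I : \cF \to (\cS \downarrow J)$. Then $P_0 I$ is a logical endofunctor of $\cF$, so it is isomorphic to the identity. Put $R = P_1 I$, and let $\rho_A$ be the structure map $P_1 I A \to J P_0 I A \cong JA$ of the object $IA$.
\end{proof}

\subsection{Reduced powers}

We say that something holds for \emph{almost all} $k \in \N$ if it fails for only finitely many.

\begin{definition}
The \emph{reduced power} $\cE^*$ of a topos $\cE$ has as objects all sequences $X = (X_k)_{k \in \N}$ of objects of $\cE$. A map $X \to Y$ is a family of maps $f_k : X_k \to Y_k$ given for almost all $k$, two families being identified if they agree for almost all $k$. The functor $\Delta : \cE \to \cE^*$ takes constant sequences.
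\end{definition}

\begin{proposition}\label{prop:reduced}
$\cE^*$ is a topos, with finite limits, images, power-objects and NNO computed termwise; in particular, $\Delta$ is logical. A map $f$ of $\cE^*$ is a cover if and only if $f_k$ is a cover for almost all $k$.
\end{proposition}

\begin{proof}
This is the filterquotient of $\cE^\N$ by the cofinite filter \cite[\S V.9]{MM92}, but it is also quick to check directly. An instance of the universal property of a finite limit, or of the NNO, involves finitely many maps and equations. So it has a solution at almost all $k$, and any two solutions agree at almost all $k$.

A map of $\cE^*$ is invertible just when almost all its terms are. It follows that monomorphisms and pullback squares are also detected at almost all $k$, so the same reasoning applies to power-objects and images. Finally, a map is a cover just when the inclusion of its image is invertible.
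\end{proof}

\section{Enumerable models}\label{sec:enumerable}

\subsection{Enumerable objects}

\begin{definition}
An object $X$ of a topos is \emph{enumerable} if there is a cover $D \coverto X$ with $D$ a complemented subobject of $N$.
\end{definition}

\begin{lemma}\label{lem:search}
In any topos, a cover $g : X \coverto N$ with $X$ enumerable has a section.
\end{lemma}

\begin{proof}
Take $p : D \coverto X$ as in the definition, and argue internally. For each $n$, the condition ``$c \in D$ and $g(p(c)) = n$'' on numbers $c$ is decidable, and some $c$ satisfies it. So there is a unique least such number $c_n$, and $n \mapsto p(c_n)$ is a section of $g$.
\end{proof}

\subsection{Term models of finite fragments}

\begin{definition}\label{def:model}
A \emph{fragment} $\Sigma$ of a topos $\cE$ is a finite set of objects, including $1$, together with a finite set of maps between them. A \emph{model} $M$ of $\Sigma$ assigns an object $MA$ of $\cE$ to each object $A$ of $\Sigma$, and a map $Mf : MA \to MB$ to each $f : A \to B$ in $\Sigma$, so that:
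\begin{enumerate}[(i)]
\item if two parallel paths in $\Sigma$ of length at most $2$ have the same composite, then so do their images (the composite of an empty path being an identity);
\item $M1$ is terminal;
\item if four maps of $\Sigma$ form a pullback square in $\cE$, then so do their images.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:term-model}
Every fragment $\Sigma$ of a topos $\cE$ has a model $M$ in which each $MA$ is enumerable, equipped with maps $\eps_A : MA \to A$ such that $\eps_B \circ Mf = f \circ \eps_A$ for every $f : A \to B$ in $\Sigma$.
\end{proposition}

\begin{proof}
\emph{The calculus.} We form closed terms, whose sorts are the objects of $\Sigma$, as follows. There is a constant $*$ of sort $1$. For each $f : A \to B$ in $\Sigma$ and term $t$ of sort $A$, there is a term $f(t)$ of sort $B$. For each pullback square
\[
\sigma \;=\;
\begin{tikzcd}
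Q \ar[r,"q"] \ar[d,"p"'] & B \ar[d,"g"] \\
A \ar[r,"f"'] & C
\end{tikzcd}
\]
in $\Sigma$ and terms $s$, $t$ of sorts $A$, $B$, there is a term $\pair{s,t}_\sigma$ of sort $Q$.

We derive equations $s \approx t$ between terms of the same sort by the rules below. Here $t\dfd$ abbreviates $t \approx t$, which is not assumed in general.
\begin{enumerate}[(1)]
\item The relation $\approx$ is symmetric and transitive. From $s \approx t$ infer $f(s) \approx f(t)$.
\item From $t\dfd$ infer $\alpha(t) \approx \beta(t)$, whenever $\alpha$, $\beta$ are parallel paths of length at most $2$ with the same composite. (A path acts on a term one map at a time.)
\item Infer $*\dfd$ outright. From $t\dfd$, with $t$ of sort $1$, infer $t \approx *$.
\item For $\sigma$ as above: from $s\dfd$, $t\dfd$ and $f(s) \approx g(t)$, infer each of
\[ \pair{s,t}_\sigma\dfd, \qquad p(\pair{s,t}_\sigma) \approx s, \qquad q(\pair{s,t}_\sigma) \approx t. \]
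\item For $\sigma$ as above: from $u\dfd$, $v\dfd$, $p(u) \approx p(v)$ and $q(u) \approx q(v)$, infer $u \approx v$.
\end{enumerate}
There are finitely many sorts, symbols and rule schemes. So under the usual numerical coding, being a term of a given sort and being a derivation of a given equation are primitive recursive conditions. For the rest of the proof we work in the internal logic of $\cE$, where terms and derivations are the elements of $N$ satisfying these conditions.

\emph{The model.} By (1), derivable equality is an equivalence relation on the terms $t$ of sort $A$ for which $t\dfd$ is derivable. Let $MA$ be the quotient, and put $Mf[t] = [f(t)]$; this is well defined by (1). Rule (2) gives condition (i) of Definition~\ref{def:model}, and rule (3) gives (ii). The image of a pullback square $\sigma$ commutes by (i). The comparison map $MQ \to MA \times_{MC} MB$ is surjective by (4) and injective by (5), which gives (iii).

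\emph{Enumerability.} The derivations whose conclusion is $t\dfd$ for some $t$ of sort $A$ form a complemented subobject of $N$. Sending such a derivation to $[t]$ covers $MA$.

\emph{Evaluation.} To each term $t$ of sort $A$ assign a subset $\val{t} \subseteq A$, by
\[
\val{*} = 1, \qquad
\val{f(t)} = \{ f(a) \mid a \in \val{t} \}, \qquad
\val{\pair{s,t}_\sigma} = p^{-1}\val{s} \cap q^{-1}\val{t}.
\]
Since $\Sigma$ is finite, this is an ordinary course-of-values recursion, with values in the power-object of the finite coproduct $\coprod_{A \in \Sigma} A$.

We claim that if $s \approx t$ is derivable, then $\val{s} = \val{t} = \{a\}$ for some $a$. This follows by induction on the derivation. The rules in (1) are immediate; (2) holds because $\alpha$ and $\beta$ have the same composite; and (3) holds because $1$ has exactly one element. In (4), the premises give $\val{s} = \{a\}$ and $\val{t} = \{b\}$ with $f(a) = g(b)$. As $\sigma$ is a pullback, $\val{\pair{s,t}_\sigma}$ is then a singleton $\{x\}$ with $p(x) = a$ and $q(x) = b$. Rule (5) holds because $p$ and $q$ are jointly monic.

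We may therefore define $\eps_A[t]$ to be the unique element of $\val{t}$. The clause for $\val{f(t)}$ gives $\eps_B \circ Mf = f \circ \eps_A$.
\end{proof}

\begin{corollary}\label{cor:J}
There are a cartesian functor $J : \cF \to \cF^*$ and a natural transformation $\eps : J \to \Delta$ such that every term $(JA)_k$ is an enumerable object of $\cF$.
\end{corollary}

\begin{proof}
Being countable, $\cF$ is the union of a chain of fragments $\Sigma_0 \subseteq \Sigma_1 \subseteq \cdots$. Apply Proposition~\ref{prop:term-model} to each $\Sigma_k$, obtaining $M_k$ and $\eps^k$. Put $(JA)_k = M_k A$ when $A \in \Sigma_k$, and $(JA)_k = 1$ for the finitely many other $k$. Put $Jf = (M_k f)_k$ and $\eps_A = (\eps^k_A)_k$; these are defined for almost all $k$.

Any given identity map, commutative triangle or pullback square of $\cF$ lies in $\Sigma_k$ for almost all $k$, and is then preserved by $M_k$. So $J$ is a functor preserving pullbacks, and it preserves $1$ by (ii). Likewise, each naturality square for $\eps$ commutes at almost all $k$.
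\end{proof}

\section{Projectivity and choice rules}\label{sec:results}

\subsection{Projectivity of \texorpdfstring{$N$}{N}}

\begin{theorem}\label{thm:main}
In the free topos $\cF$, the natural numbers object is projective.
\end{theorem}

\begin{proof}
Take $\eps : J \to \Delta$ from Corollary~\ref{cor:J}, and then $\rho : R \to J$ from Proposition~\ref{prop:freyd}. A cover $e : A \coverto N$ in $\cF$ gives a commutative diagram in $\cF^*$:
\[
\begin{tikzcd}[column sep=large]
RA \ar[r,"\rho_A"] \ar[d,two heads,"Re"'] & JA \ar[r,"\eps_A"] \ar[d,"Je"] & \Delta A \ar[d,"\Delta e"] \\
RN \ar[r,"\rho_N"'] & JN \ar[r,"\eps_N"'] & \Delta N
\end{tikzcd}
\]
The map $Re$ is a cover, since $R$ is regular. Both $RN$ and $\Delta N$ are NNOs, and by naturality the bottom composite commutes with zero and successor; so it is an isomorphism. Hence $\Delta e \circ \eps_A \circ \rho_A$ is a cover, and therefore so is $\Delta e \circ \eps_A$.

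By Proposition~\ref{prop:reduced}, there is a $k$ for which $e \circ \eps^k_A : (JA)_k \to N$ is a cover in $\cF$. Its domain is enumerable, so by Lemma~\ref{lem:search} it has a section $s$. Then $\eps^k_A \circ s$ is a section of $e$.
\end{proof}

\begin{corollary}[Rule of countable choice]\label{cor:rcc}
Let $X$ be any type, and $\varphi(n,x)$ any formula with only $n : N$ and $x : X$ free. If $\IHOL$ proves $\forall n\,\exists x\,\varphi(n,x)$, then it proves $\forall n\,\varphi(n,f(n))$ for some definable function $f : N \to X$.
\end{corollary}

\begin{proof}
In the syntactic construction of $\cF$ \cite[Part~II]{LS86}, maps are provably functional relations, and a sentence holds in $\cF$ exactly when it is provable. So the hypothesis makes the projection $\{(n,x) \mid \varphi(n,x)\} \to N$ a cover. The second component of a section is the required $f$.
\end{proof}

\subsection{Dependent choice}

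The rule of dependent choice is also proved in \cite[\S 4.2]{FLS26}. Our term models reduce it to the case of relations on $N$. To settle that case we glue a second time, now with a realizability topos. Nothing above depends on this subsection.

\begin{fact}[{The effective topos over a base, \cite{Pit81}; see also \cite{Ste13}}]\label{fact:eff}
For each topos $\cE$ there are a topos $\Eff(\cE)$ and a cartesian functor $\nabla : \cE \to \Eff(\cE)$ as follows. Write $\bN$ for the NNO of $\Eff(\cE)$, and $\nu : \bN \to \nabla N$ for the map commuting with zero and successor. Each subobject $U \subseteq \bN^2$ is presented by a map $\kappa : N^2 \to PN$ in $\cE$, giving the set $\kappa(a,b)$ of realizers of $U(a,b)$, and:
\begin{enumerate}[(a)]
\item if a first-order sentence about $U$, with quantifiers over $\bN$, holds in $\Eff(\cE)$, then it holds in $\cE$ that this sentence has a realizer in Kleene's sense;
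\item if $W \subseteq N^2$ in $\cE$, and $\nu \times \nu$ maps $U$ into $\nabla W$, then it holds in $\cE$ that $r \in \kappa(a,b)$ implies $W(a,b)$.
\end{enumerate}
\end{fact}

Following \cite{FLS26}, call a graph $d_0, d_1 : E \rightrightarrows V$ \emph{total} if $d_0$ and $V \to 1$ are covers. A \emph{branch} is a map $f : N \to E$ with $d_1 f = d_0 f S$.

\begin{theorem}\label{thm:dc}
In $\cF$, each total graph $E \rightrightarrows V$ admits a branch.
\end{theorem}

\begin{proof}
Take $R$, $\rho$, $\eps$ as in the proof of Theorem~\ref{thm:main}. Then $RE \rightrightarrows RV$ is a total graph, and $\eps\rho$ maps it to $\Delta E \rightrightarrows \Delta V$. At a sufficiently large index $k$, we obtain in $\cF$ a total graph $E' \rightrightarrows V'$ with a graph morphism to $E \rightrightarrows V$, whose edge part factors as $E' \to M \to E$ with $M$ enumerable.

Choose a cover $D \coverto M$ with $D \subseteq N$. Let $H \subseteq D$ be the preimage of the image of $E' \to M$, and $w : H \to E$ the composite map. Then $w$ has the same image as $E' \to E$. By totality this image is inhabited, and each edge in it is followed by another edge in it. So the relation $W = \{ (a,b) \in H^2 \mid d_1 w(a) = d_0 w(b) \} \subseteq N^2$ satisfies
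\begin{equation}\label{eq:serial}
\exists a, b\; W(a,b), \qquad\quad \forall a, b\; \bigl( W(a,b) \Rightarrow \exists c\; W(b,c) \bigr).
\end{equation}
It suffices to find $h : N \to N$ with $W(h(n),h(n+1))$ for all $n$, since $wh$ is then a branch.

Apply Proposition~\ref{prop:freyd} to $\nabla : \cF \to \Eff(\cF)$, obtaining $\rho' : R' \to \nabla$. We may identify $R'N$ with $\bN$, and $\rho'_N$ with $\nu$. The subobject $U = R'W \subseteq \bN^2$ satisfies \eqref{eq:serial} since $R'$ is regular, and $\nu \times \nu$ maps it into $\nabla W$ by naturality. Let $\kappa$ present $U$, and put $T = \{ (a,b,r) \mid r \in \kappa(a,b) \} \subseteq N^3$.

Now argue inside $\cF$. By Fact~\ref{fact:eff}(a), both sentences of \eqref{eq:serial} for $U$ have realizers. The first supplies an element of $T$. The second supplies a function $T \to T$ of the form $(a,b,r) \mapsto (b,c,r')$. Iterate this function on that element, and take first coordinates. By Fact~\ref{fact:eff}(b), the resulting sequence $h$ satisfies $W(h(n),h(n+1))$ for all $n$.

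So the subobject of $N^N$ consisting of such sequences covers $1$. But $1$ is a retract of $N$, hence projective by Theorem~\ref{thm:main}, so this subobject has a global element.
\end{proof}

\begin{corollary}[Rule of dependent choice]
Suppose that $\IHOL$ proves the sentences $\exists x\,\varphi(x)$ and $\forall x\,(\varphi(x) \Rightarrow \exists y\,(\varphi(y) \wedge \psi(x,y)))$, with $x, y : X$. Then for some definable $f : N \to X$ it proves $\forall n\,(\varphi(f(n)) \wedge \psi(f(n),f(n+1)))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dc} to $V = \{x \mid \varphi(x)\}$ and $E = \{(x,y) \in V^2 \mid \psi(x,y)\}$.
\end{proof}

\subsection{Comparison with the proof by reflection}

Our proof of Theorem~\ref{thm:main} takes its last step from Makkai's, as presented in \cite{FLS26}: find an enumerable object of names for witnesses, select the least suitable name, and evaluate it. The notion of enumerability, and a more general form of Lemma~\ref{lem:search}, are in \cite[\S 3.3]{FLS26}.

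The difference lies in the names, and in the reason why there are enough of them. In \cite{FLS26} they are the global sections of an internal free ranked topos. One must therefore develop ranked toposes and compare them with $\cF$, construct the internal free ones and prove them enumerable, build universes to interpret them, and prove a gluing theorem for them using indexed categories.

Here the names are only asked to respect finite limits, since that is all Artin gluing asks of a functor. Power-objects are handled entirely by Fact~\ref{fact:artin}, applied externally. What remains of reflection is the three-clause definition of $\val{t}$, and what remains of compactness is the reduced power. The longer route does yield results that ours does not, notably the internal interpretation of each finite-rank fragment of $\IHOL$. It also treats countable and dependent choice uniformly, whereas we need Fact~\ref{fact:eff} for the latter.

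\subsection{History and related work}

The rule of countable choice for second-order arithmetic is due to Troelstra \cite[Thm.~4.5.12]{Tro73}, with a correction by Hayashi \cite{Hay77}. That proof too formalises the existence property for fragments of the theory. Friedman and Scedrov \cite{FS83} prove related existence properties. For the unpublished work on the higher-order case around 1980, we refer to the survey in \cite[\S 4.4]{FLS26}. Frittaion, Nemoto and Rathjen \cite{FNR23} obtain choice rules for intuitionistic set theories by realizability with truth, but with witnesses restricted to finite types.

The individual ingredients above are all known. Proposition~\ref{prop:freyd} is Freyd's idea. The calculus in Proposition~\ref{prop:term-model} is an instance of the term-model construction for partial Horn theories of Palmgren and Vickers \cite{PV07}. Enumerability of such models is shown for arbitrary arithmetic universes in \cite[\S 3.3]{FLS26}, building on work of Joyal and Maietti \cite{Mai10}; we have given a direct proof of the case we need. The second half of the proof of Theorem~\ref{thm:dc} is realizability with truth in its gluing form, which goes back to Grayson; see \cite[\S 4.6.1]{vO08}.

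What is new, as far as we know, is the observation that the term models of finite fragments fit together into a cartesian functor $\cF \to \cF^*$, and that gluing along this functor makes reflection for higher-order logic unnecessary.

\end{document}
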